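\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of strong regularization by noise for kinetic SDEs driven by symmetric $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucertini, Menozzi and Pagliarani proved that a kinetic-type SDE with autonomous $\alpha$-stable driven velocity is strongly well-posed when the drift of the position is H\"older continuous of order greater than $1/(1+\alpha)$, provided that either the dimension is one, or the noise is Brownian and the drift satisfies a Peano-like condition. We give one elementary proof for both cases. It bounds the expected gradient of the regularized flow by differentiating a single Gaussian average along a trajectory. No Schauder estimate, heat kernel bound, weak uniqueness theorem for the degenerate system or Yamada--Watanabe argument is used. The same proof covers Peano-like drifts for every $\alpha\in(1,2]$ and gives a rate of convergence for the regularized equations.
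\end{abstract}

\section{Introduction}

The subject of this note is the strong well-posedness, on a fixed interval $[0,T]$, of the degenerate system
\begin{align}
dV_t&=\mu(t,V_t)\,dt+\sigma(t,V_{t-})\,dL_t,\label{eq:V}\\
dX_t&=\big(V_t+F(t,X_t)\big)\,dt,\label{eq:X}
\end{align}
where
\begin{itemize}
\item $L$ is a rotationally invariant $\alpha$-stable process in $\R^d$, $\alpha\in(1,2]$, adapted to a filtration $(\F_t)$ and with increments independent of the past. It is a Brownian motion if $\alpha=2$, and otherwise its L\'evy measure is a multiple of $|y|^{-d-\alpha}dy$;
\item $\mu,F:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are Borel functions.
\end{itemize}
The velocity $V$ does not depend on the position $X$, so \eqref{eq:X} is an ordinary differential equation with a random forcing. Over a time $r$, this forcing spreads the position over a distance of order $r^H$, where
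\[
H:=1+\frac1\alpha .
\]
At that scale a $\beta$-H\"older drift has slope $r^{-(1-\beta)H}$. This is integrable at $r=0$ exactly when $\beta>1/(1+\alpha)$. Our aim is to turn this computation into a proof as directly as possible.

\subsection{Well-posedness of kinetic-type SDEs: earlier work}

The exponent $1/(1+\alpha)$ is the threshold for uniqueness in law: see \cite{C18,CM22} for $\alpha=2$ and \cite{MM23} for $\alpha<2$, where counterexamples below the threshold are also given. In general dimension, pathwise uniqueness was obtained by Zvonkin's method \cite{Z74} for $\beta>(1+\alpha/2)/(1+\alpha)$, see \cite{C17,CHM22,HWZ20}.

Lucertini, Menozzi and Pagliarani \cite[Theorem 1.5]{LMP} reached the weak threshold in two settings, with a different proof for each. For $d=1$ they combine the kinetic Schauder estimates of \cite{HWZ20}, a Zvonkin transform and the Yamada--Watanabe approximation of the absolute value. For Brownian noise and Peano-like drifts they combine a random transport equation, the Gaussian density bounds of \cite{CMPZ23} and Khasminskii's lemma.

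For $d=1$ there is also a classical shortcut. The maximum and the minimum of two solutions are solutions, so uniqueness in law implies pathwise uniqueness (see \cite[Theorem 2.2]{MOT} for this argument, and \cite{BM} for a recent use of comparison). This moves the whole difficulty into the weak uniqueness theorems of \cite{CM22,MM23}, and it does not apply when $d\ge2$.

In higher dimension some condition beyond H\"older continuity is to be expected. For each $\beta<1/2$, Hess-Childs and Rowan \cite{HR} construct a random $\beta$-H\"older drift in the plane for which the equation perturbed by any given Lipschitz path almost surely has several solutions.

\subsection{Main result and method of proof}

We work under the ellipticity condition of \cite{LMP}.
\begin{itemize}
\item[{[\textbf{Coe}]}] For some $\Lambda\ge1$, almost every $t$ and every $v$, we have $\Lambda^{-1}I_d\le\sigma\sigma^*(t,v)\le\Lambda I_d$.
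\end{itemize}

\begin{notation}
We write $f\in L^\infty_TC^\beta$ if $|f(t,0)|$ and the $\beta$-H\"older seminorm of $f(t,\cdot)$ are bounded in $t$, and $f\in L^\infty_TC^\beta_b$ if $f$ is moreover bounded. The heat semigroup on $\R^d$ is
\[
P_\rho h:=\Gamma(\rho,\cdot)*h,\qquad \Gamma(\rho,y):=(2\pi\rho)^{-d/2}e^{-|y|^2/(2\rho)} .
\]
Given a smooth compactly supported probability density $\Phi$, we set $F^{(\eps)}(t,\cdot):=\eps^{-d}\Phi(\cdot/\eps)*F(t,\cdot)$. Matrices carry the operator norm, and $\|\cdot\|$ is the supremum norm.
\end{notation}

The second condition is needed only when $d\ge2$.
\begin{itemize}
\item[{[\textbf{Pea}]}] There is a non-negative $g\in L^1([0,T])$ such that
\[
\big\|P_{r^{2H}}|\nabla F^{(\eps)}(s,\cdot)|\big\|\le g(r),\qquad 0<r\le s\le T,\quad \eps>0 .
\]
\end{itemize}
For $\alpha=2$ we have $2H=3$. The hypothesis of the same name in \cite{LMP} asks for such a bound with $P_{\lambda r^3}$ for every $\lambda>0$, so it implies ours.

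Well-posedness of \eqref{eq:V} is understood, as usual, for every initial time and initial condition. This is also how it is used in \cite[Section 4.3]{LMP}.

\begin{theorem}\label{th:main}
Let $\alpha\in(1,2]$ and let \emph{[\textbf{Coe}]} hold. Suppose that $\mu$ is bounded and that
\[
\sigma\in L^\infty_TC^\gamma_b,\qquad F\in L^\infty_TC^\beta,\qquad \text{for some } \gamma\in(0,1),\quad \beta\in\Big(\frac1{1+\alpha},1\Big).
\]
Suppose also that one of the following holds:
\begin{itemize}
\item[(i)] $d=1$;
\item[(ii)] $d\ge1$ and \emph{[\textbf{Pea}]} is satisfied.
\end{itemize}
If \eqref{eq:V} is strongly well-posed, then strong existence and pathwise uniqueness hold for \eqref{eq:V}--\eqref{eq:X}. Moreover, if $X^\eps$ solves \eqref{eq:X} with $F^{(\eps)}$ in place of $F$ and $X^\eps_0=X_0$, then
\begin{equation}\label{eq:rate}
\sup_{t\le T}E|X_t-X^\eps_t|\le C\eps^\beta,\qquad \eps>0,
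\end{equation}
with $C$ independent of $\eps$.
\end{theorem}

\begin{remark}
The choice $\beta=(1+\gamma)/(1+\alpha)$ gives \cite[Theorem 1.5]{LMP} in full. That theorem also requires $\mu$ to be H\"older continuous and, in case (ii), $\alpha=2$. The extension of (ii) to $\alpha<2$ was left open there for lack of density bounds.
\end{remark}

\begin{remark}
As in \cite[Proposition 4.1]{LMP}, the model case of [\textbf{Pea}] is $F(t,x)=A(t)|x|^\beta$, with $A$ bounded and $\R^d$-valued. Here $|\nabla F^{(\eps)}(s,\cdot)|$ is bounded by a constant times an average of translates of $|\cdot|^{\beta-1}$. By scaling, $\|P_\rho|\cdot|^{\beta-1}\|=C\rho^{(\beta-1)/2}$. Hence $g(r)=Cr^{-(1-\beta)H}$ is admissible for all $\alpha\in(1,2]$.
\end{remark}

\emph{Outline of the proof.} The theorem follows from a bound, uniform in $\eps$, on the \emph{first} moment of the gradient of the regularized flow. The gradient is dominated by a positive function $J$, which solves a continuity equation with a zero order term of size at most $(d-1)|\nabla F^{(\eps)}|$. We average $J$ around a trajectory, at a scale slightly below $r^H$ after time $r$, and differentiate in time. Three terms appear. The first is due to the change of scale, and is small in expectation because the noise has already spread the position over the larger scale $r^H$. The second has essentially the size $r^{-(1-\beta)H}$ found above. The third is the zero order term. It vanishes in \emph{setting (i)} and is controlled by [\textbf{Pea}] in \emph{setting (ii)}. This is the only difference between the two settings.

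\emph{Origin of the ideas.} The reduction to the gradient of the regularized flow is a form of the Alekseev--Gr\"obner formula, and is the first-order Zvonkin transform used in \cite{LMP} for setting (ii). Freezing the coefficients on a short final interval to study a law goes back to Fournier and Printems \cite{FP10}, see also \cite{DF13,R18}. Upgrading such an approximation to total variation by smoothing is an instance of the interpolation method of Bally and Caramellino \cite{BC17}. Freezing along the flow of the drift, and the use of subordination, are standard for degenerate equations \cite{DM10,HWZ20,Zh12}. The second of the three terms is a DiPerna--Lions commutator \cite{DL89}. The contribution of this note is to combine these devices in the first moment estimate of Section \ref{sec:prop}, which takes the place of both the Schauder theory and the density bounds. No result of the papers just quoted is used.

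Section \ref{sec:prel} compares the regularized system with a frozen one in total variation. Section \ref{sec:proof} states the gradient bound, deduces Theorem \ref{th:main} from it, and then proves it.

\section{Preliminaries}\label{sec:prel}

From now on the hypotheses of Theorem \ref{th:main} hold. We fix $\eps>0$ and write $b:=F^{(\eps)}$. The H\"older seminorm of $b(t,\cdot)$ is at most that of $F(t,\cdot)$, and $\|b-F\|\le C\eps^\beta$. The spatial derivatives of $b$ of each positive order are bounded, by constants depending on $\eps$. The letter $C$ denotes constants that depend only on $T,d,\beta,\gamma,\Lambda,\Phi$, the law of $L$ and the norms of $\mu,\sigma,F$. \emph{They never depend on $\eps$ or on the starting point.} We set
\[
D_r(v,x):=(r^{1/\alpha}v,\,r^Hx),\qquad
\kappa:=\frac12\min\Big\{1-\frac1\alpha,\ \frac{\gamma}{2\alpha},\ 1-(1-\beta)H\Big\}>0 .
\]
We use two facts about Gaussian laws. If $N$ is a standard Gaussian vector, $f$ is bounded and $h\ge0$, then
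\begin{align}
|Ef(N+z)-Ef(N)|&\le\|f\|\,|z|,\label{eq:g1}\\
\|P_\rho h\|&\le\max\{1,(\rho_0/\rho)^{d/2}\}\,\|P_{\rho_0}h\|,\qquad\rho,\rho_0>0.\label{eq:g2}
\end{align}
The first holds because each directional derivative of the density of $N$ along a unit vector has $L^1$ norm at most $1$. The second follows from the semigroup property if $\rho\ge\rho_0$, and from $\Gamma(\rho,\cdot)\le(\rho_0/\rho)^{d/2}\Gamma(\rho_0,\cdot)$ otherwise.

\subsection{Integrals against $\alpha$-stable noise}

If $G$ is a bounded predictable matrix-valued process, then
\begin{equation}\label{eq:mom}
E\Big|\int_u^{u+r}G_p\,dL_p\Big|\le Cr^{1/\alpha}\sup_{u<p\le u+r}\big(E|G_p|^2\big)^{1/2}.
\end{equation}
For $\alpha=2$ this follows from It\^o's isometry. For $\alpha<2$, estimate the jumps of size at most $r^{1/\alpha}$ in $L^2$ and the others in $L^1$, using
\[
r\int_{|y|\le r^{1/\alpha}}|y|^{2-d-\alpha}dy=Cr^{2/\alpha},\qquad r\int_{|y|>r^{1/\alpha}}|y|^{1-d-\alpha}dy=Cr^{1/\alpha}.
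\]

The next lemma is the only place where [\textbf{Coe}] is needed.

\begin{lemma}\label{lem:gauss}
Let $G$ be a deterministic Borel function with $\Lambda^{-1}I_d\le GG^*\le\Lambda I_d$ a.e.\ on $[0,r]$. Let $z_0\in\R^{2d}$ and
\[
\Xi=(\Xi_1,\Xi_2):=z_0+\Big(\int_0^rG_p\,dL_p,\ \int_0^r(r-p)G_p\,dL_p\Big).
\]
Then, for all bounded Borel functions $f$ on $\R^{2d}$ and $h\ge0$ on $\R^d$, and all $z\in\R^{2d}$,
\begin{equation}\label{eq:frozen}
|Ef(\Xi+z)-Ef(\Xi)|\le C\|f\|\,|D_r^{-1}z|,\qquad Eh(\Xi_2)\le C\|P_{r^{2H}}h\| .
\end{equation}
\end{lemma}

\begin{proof}
By translation and scaling we may take $z_0=0$ and $r=1$, and we may assume that the bounds on $G$ hold everywhere. Only the law of $\Xi$ matters, so we may write $L_p=W_{S_p}$, where $W$ is a Brownian motion and $S$ is an independent $\alpha/2$-stable subordinator ($S_p=p$ if $\alpha=2$). Given $S$, the vector $\Xi$ is Gaussian, and its variance in a unit direction $(e_1,e_2)$ is
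\[
\int_0^1\big|G_p^*\big(e_1+(1-p)e_2\big)\big|^2dS_p\ge\Lambda^{-1}\int_0^1|e_1+(1-p)e_2|^2dS_p .
\]
We have $|e_1+(1-p)e_2|\ge1/10$ on the whole of $[0,1/3]$ or on the whole of $[2/3,1]$. Otherwise, comparing a point of each interval would give $|e_2|<6/10$ and then $|e_1|<7/10$, which is impossible for a unit vector. So the variance is at least
\[
\zeta:=(100\Lambda)^{-1}\min\{S_{1/3},\,S_1-S_{2/3}\}.
\]
Thus, given $S$, the vector $\Xi$ is distributed as $\sqrt\zeta N$ plus an independent vector. By \eqref{eq:g1} and \eqref{eq:g2},
\[
\big|E[f(\Xi+z)-f(\Xi)\mid S]\big|\le\zeta^{-1/2}\|f\|\,|z|,\qquad
E[h(\Xi_2)\mid S]\le\|P_\zeta h\|\le(1+\zeta^{-d/2})\|P_1h\|.
\]
Finally, $\zeta$ has all negative moments. Indeed $Ee^{-uS_{1/3}}=e^{-c_0u^{\alpha/2}}$ for some $c_0>0$, and $E[S_{1/3}^{-q}]$ is a multiple of $\int_0^\infty u^{q-1}Ee^{-uS_{1/3}}du$ for each $q>0$.
\end{proof}

\subsection{A total variation estimate for kinetic-type systems}

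Let $Z=(V,X)$ solve \eqref{eq:V}--\eqref{eq:X}, with $b$ in place of $F$, starting at time $t$ from a point $(v,x)$. For $t\le u<s\le T$ we freeze the coefficients at time $u$. Define, for $q\in[u,s]$,
\[
\theta_q=X_u+\int_u^q\big(V_u+b(p,\theta_p)\big)dp,\qquad
\bar V_q:=V_u+\int_u^q\sigma(p,V_u)\,dL_p,
\]
and set
\[
\bar Z^u_s:=(\bar V_s,\bar X_s),\qquad \bar X_s:=\theta_s+\int_u^s(\bar V_q-V_u)\,dq=\theta_s+\int_u^s(s-p)\sigma(p,V_u)\,dL_p .
\]
Both $V_u$ and $\theta_s$ are $\F_u$-measurable. Conditioning on $\F_u$, we see that \eqref{eq:frozen} holds for $\Xi=\bar Z^u_s$ and $r=s-u$.

\begin{lemma}\label{lem:step}
With $r=s-u$, we have $E\big|D_r^{-1}(Z_s-\bar Z^u_s)\big|\le Cr^{2\kappa}$.
\end{lemma}

\begin{proof}
Let $p,q\in(u,s]$. By \eqref{eq:mom}, $E|V_q-V_u|\le Cr^{1/\alpha}$. Since $\sigma$ is bounded and $\gamma$-H\"older, Jensen's inequality gives
\[
E|\sigma(p,V_{p-})-\sigma(p,V_u)|^2\le CE|V_{p-}-V_u|^\gamma\le Cr^{\gamma/\alpha}.
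\]
Using \eqref{eq:mom} again,
\begin{equation}\label{eq:Vbar}
E|V_q-\bar V_q|\le C\big(r+r^{1/\alpha+\gamma/(2\alpha)}\big)\le Cr^{1/\alpha+2\kappa}.
\end{equation}
Next, let $m:=\max_{[u,s]}|X-\theta|$. By Young's inequality,
\[
m\le\int_u^s|V_q-V_u|\,dq+Crm^\beta\le\int_u^s|V_q-V_u|\,dq+\frac m2+Cr^{1/(1-\beta)}.
\]
As $1/(1-\beta)>H$, this gives $Em\le Cr^H$. Now
\[
X_s-\bar X_s=\int_u^s(V_q-\bar V_q)\,dq+\int_u^s\big(b(q,X_q)-b(q,\theta_q)\big)dq,
\]
so $E|X_s-\bar X_s|\le C(r^{H+2\kappa}+r^{1+\beta H})\le Cr^{H+2\kappa}$. Together with \eqref{eq:Vbar}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:tv}
Let $r=s-t>0$. For every bounded Borel function $f$ on $\R^{2d}$,
\begin{equation}\label{eq:tv}
|Ef(Z_s)-Ef(\bar Z^t_s)|\le Cr^\kappa\|f\| .
\end{equation}
Consequently, for bounded Borel $\psi:\R^{2d}\to\R^d$ with bounded continuous derivatives in $x$, and for bounded Borel $h\ge0$ on $\R^d$,
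\begin{align}
|E\dv_x\psi(Z_s)|&\le C\big(r^{-H}\|\psi\|+r^\kappa\|\dv_x\psi\|\big),\label{eq:ibp}\\
Eh(X_s)&\le C\big(\|P_{r^{2H}}h\|+r^\kappa\|h\|\big).\label{eq:upper}
\end{align}
\end{proposition}

\begin{proof}
Since \eqref{eq:tv} is a total variation bound, it suffices to prove it for continuous $f$ with $\|f\|\le1$. For $n\ge0$ put
\[
r_n:=2^{-n}r,\qquad Z^n:=\bar Z^{s-r_n}_s,\qquad f_n(z):=Ef\big(z+r_n^\kappa D_{r_n}N\big),
\]
with $N$ standard Gaussian in $\R^{2d}$. The first bound in \eqref{eq:frozen}, averaged over the shift $z=r_n^\kappa D_{r_n}N$, gives
\[
|Ef(Z^j)-Ef_n(Z^j)|\le Cr_n^\kappa,\qquad j=n,\,n+1 .
\]
By \eqref{eq:g1} and Lemma \ref{lem:step},
\[
|Ef_n(Z^n)-Ef_n(Z^{n+1})|\le r_n^{-\kappa}E\big|D_{r_n}^{-1}(Z^n-Z^{n+1})\big|\le Cr_n^\kappa .
\]
Hence $|Ef(Z^n)-Ef(Z^{n+1})|\le Cr_n^\kappa$. We have $Z^0=\bar Z^t_s$, and $Z^n\to Z_s$ in probability by Lemma \ref{lem:step}. Summing over $n$ proves \eqref{eq:tv}.

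For the last two bounds, use \eqref{eq:tv} to replace $Z_s$ by $\bar Z^t_s$. Then apply \eqref{eq:frozen}, to the difference quotients of $\psi$ in $x$ for \eqref{eq:ibp} and to $h$ for \eqref{eq:upper}.
\end{proof}

\section{One-dimensional and Peano-like settings}\label{sec:proof}

\subsection{The gradient of the regularized flow}

Fix $\tau\in(0,T]$. Given a solution $V$ of \eqref{eq:V}, let $\xi_{t,s}$ be the flow of the ordinary differential equation $\dot y=V_s+b(s,y)$. For each path of $V$ it is a flow of $C^1$ diffeomorphisms. Let $a(s,y)$ be the largest eigenvalue of the symmetric part of $\nabla b(s,y)$, and set
\[
c:=a-\dv b,\qquad J_t(x):=\exp\Big(\int_t^\tau a\big(s,\xi_{t,s}(x)\big)\,ds\Big),\qquad t\le\tau .
\]
The function $J$ is continuous in $(t,x)$ and satisfies $0<J\le e^{T\|\nabla b\|}$. We have
\begin{equation}\label{eq:J}
|\nabla\xi_{t,\tau}(x)|\le J_t(x),\qquad |c|\le(d-1)|\nabla b| .
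\end{equation}
The first bound follows from $\frac{d}{ds}|\nabla\xi_{t,s}e|^2\le2a(s,\xi_{t,s})|\nabla\xi_{t,s}e|^2$ for $e\in\R^d$. The second holds because $-c$ is the sum of the other $d-1$ eigenvalues.

Denote by $w(t,v,x)$ the expectation of $J_t(x)$ when $V$ starts from $v$ at time $t$. Since \eqref{eq:V} is well-posed, its solutions form a Markov family. As $J_s(\cdot)$ depends only on the path of $V$ after time $s$, the function $w(s,\cdot,\cdot)$ is Borel and
\begin{equation}\label{eq:markov}
E\big[J_s(U)\mid\F_s\big]=w(s,V_s,U)\qquad\text{for every $\F_s$-measurable $U$.}
\end{equation}
The proof of the following key estimate is given in Section \ref{sec:prop}.

\begin{proposition}\label{prop:key}
There is a constant $K$, independent of $\eps$ and $\tau$, such that $w\le K$ on $[0,\tau]\times\R^{2d}$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:main}}

Let $V$ be the solution of \eqref{eq:V} with the given initial condition. Let $X_0$ be $\F_0$-measurable, so that $X^\eps_s=\xi_{0,s}(X_0)$.

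\paragraph{First step: stability.}
Let $Y$ be an adapted process such that
\[
Y_s=X_0+\int_0^s\big(V_q+b(q,Y_q)+R_q\big)\,dq,\qquad |R|\le\delta,
\]
for a constant $\delta$. We claim that
\begin{equation}\label{eq:stab}
E|Y_\tau-X^\eps_\tau|\le KT\delta .
\end{equation}
If $U,U'$ are $\F_t$-measurable, then \eqref{eq:J}, \eqref{eq:markov} and Proposition \ref{prop:key} give
\begin{equation}\label{eq:lip}
E|\xi_{t,\tau}(U)-\xi_{t,\tau}(U')|\le\int_0^1E\Big[|U-U'|\,J_t\big(U'+q(U-U')\big)\Big]dq\le K\,E|U-U'| .
\end{equation}
Put $t_i:=i\tau/n$ and $U_i:=\xi_{t_{i-1},t_i}(Y_{t_{i-1}})$. By the flow property and Gr\"onwall's lemma, respectively,
\[
Y_\tau-X^\eps_\tau=\sum_{i=1}^n\big(\xi_{t_i,\tau}(Y_{t_i})-\xi_{t_i,\tau}(U_i)\big),\qquad
|Y_{t_i}-U_i|\le\frac{\delta\tau}{n}\,e^{\|\nabla b\|\tau/n}.
\]
Applying \eqref{eq:lip} to each term and letting $n\to\infty$ proves \eqref{eq:stab}.

\paragraph{Second step: uniqueness and existence.}
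Any adapted solution $X$ of \eqref{eq:X} starting from $X_0$ can be taken as $Y$, with $\delta=\|F-F^{(\eps)}\|\le C\eps^\beta$. As $\tau$ is arbitrary, this proves \eqref{eq:rate}. Letting $\eps\to0$, two such solutions agree almost surely at each time, and hence at all times by continuity.

Taking $Y=X^{\eps'}$ instead gives $\sup_sE|X^\eps_s-X^{\eps'}_s|\le CKT(\eps^\beta+\eps'^\beta)$. By the equations for $X^\eps$ and $X^{\eps'}$,
\[
E\sup_{s\le T}|X^\eps_s-X^{\eps'}_s|\le C\int_0^T\Big(\eps^\beta+\eps'^\beta+\big(E|X^\eps_s-X^{\eps'}_s|\big)^\beta\Big)ds\longrightarrow0\qquad\text{as }\eps,\eps'\to0 .
\]
So $X^\eps$ converges uniformly, almost surely along a sequence. The limit solves \eqref{eq:X} and is adapted to the completed filtration generated by $X_0$ and $V$. Since $V$ is a strong solution, so is the pair $(V,X)$.\hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:prop}

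Fix $t<\tau$ and $(v,x)\in\R^{2d}$. Let $V$ start from $v$ at time $t$, and put $X_s:=\xi_{t,s}(x)$ and $Z:=(V,X)$. For $s\in(t,\tau]$ write
\[
r:=s-t,\qquad \eta:=\kappa/d,\qquad \rho:=r^{2(H+\eta)},
\]
and consider the average
\[
I_s:=\int_{\R^d}\Gamma(\rho,X_s-y)\,J_s(y)\,dy .
\]
Since $J_\tau\equiv1$ we have $I_\tau=1$. Since $J$ is bounded and continuous, $EI_s\to w(t,v,x)$ as $s\downarrow t$.

\paragraph{The derivative of $I$.}
Substitute $y=\xi_{t,s}(z)$. By the flow property and Liouville's formula,
\[
J_s(y)=J_t(z)\,e^{-\int_t^sa(q,\xi_{t,q}(z))dq},\qquad dy=e^{\int_t^s\dv b(q,\xi_{t,q}(z))dq}\,dz .
\]
Therefore
\[
I_s=\int_{\R^d}\Gamma\big(\rho,\xi_{t,s}(x)-\xi_{t,s}(z)\big)\,e^{-\int_t^sc(q,\xi_{t,q}(z))dq}\,J_t(z)\,dz .
\]
The velocity cancels in the difference of the two trajectories, whose derivative is $b(s,\xi_{t,s}(x))-b(s,\xi_{t,s}(z))$. In particular $|\xi_{t,s}(x)-\xi_{t,s}(z)|$ is comparable to $|x-z|$, with deterministic constants depending on $\eps$. So, on compact subintervals of $(t,\tau]$, the integrand is Lipschitz in $s$, with a deterministic constant that has Gaussian decay in $z$. This justifies differentiating under the integral and under the expectation.

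We use $\partial_\rho\Gamma=\frac12\Delta\Gamma$ and $d\rho/ds=2(H+\eta)\rho/r$, and return to the variable $y$. For almost every $s$ we obtain $\frac{d}{ds}EI_s=EA^1_s+EA^2_s+EA^3_s$, where
\begin{align*}
A^1_s&:=(H+\eta)\frac\rho r\int_{\R^d}\Delta\Gamma(\rho,X_s-y)\,J_s(y)\,dy,\\
A^2_s&:=\int_{\R^d}\nabla\Gamma(\rho,X_s-y)\cdot\big(b(s,X_s)-b(s,y)\big)\,J_s(y)\,dy,\\
A^3_s&:=-\int_{\R^d}\Gamma(\rho,X_s-y)\,c(s,y)\,J_s(y)\,dy .
\end{align*}
As $X_s$ is $\F_s$-measurable, \eqref{eq:markov} allows us to replace $J_s(y)$ by $w(s,V_s,y)$ in each of the three expectations. For $\lambda>0$, to be chosen later, set
\[
M:=\sup_{s\le\tau}\,e^{-\lambda(\tau-s)}\|w(s,\cdot,\cdot)\|,\qquad M_s:=Me^{\lambda(\tau-s)} .
\]
Then $0\le w(s,\cdot,\cdot)\le M_s$, and $M\le e^{T\|\nabla b\|}$ is finite. The constants $C$ below do not depend on $\lambda$.

\paragraph{Bound for $EA^1_s$.}
Let $\psi(v',\cdot):=\nabla P_\rho\,w(s,v',\cdot)$. Then $\|\psi\|\le C\rho^{-1/2}M_s$ and $\|\dv_x\psi\|\le C\rho^{-1}M_s$. By \eqref{eq:ibp},
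\[
|EA^1_s|=(H+\eta)\frac\rho r\,|E\dv_x\psi(Z_s)|\le\frac Cr\big(\rho^{1/2}r^{-H}+r^\kappa\big)M_s\le Cr^{\eta-1}M_s .
\]

\paragraph{Bound for $EA^2_s$.}
By the H\"older continuity of $b$,
\[
|EA^2_s|\le CM_s\int_{\R^d}|\nabla\Gamma(\rho,y)|\,|y|^\beta dy=Cr^{-(1-\beta)(H+\eta)}M_s\le Cr^{\eta-1}M_s ,
\]
because $1-(1-\beta)(H+\eta)\ge2\kappa-\eta\ge\eta$.

\paragraph{Bound for $EA^3_s$.}
In setting (i) we have $c\equiv0$ by \eqref{eq:J}, so $A^3_s=0$, and we put $g:=0$. In setting (ii), let $h:=P_\rho|\nabla b(s,\cdot)|$. Hypothesis [\textbf{Pea}] and \eqref{eq:g2} give
\[
\|P_{r^{2H}}h\|\le g(r),\qquad \|h\|\le\max\{1,r^{-d\eta}\}\,g(r)\le Cr^{-\kappa}g(r).
\]
Hence, by \eqref{eq:J} and \eqref{eq:upper},
\[
|EA^3_s|\le(d-1)M_s\,Eh(X_s)\le Cg(r)M_s .
\]

\paragraph{Conclusion.}
We have shown that $|\frac d{ds}EI_s|\le k(s-t)M_s$, where $k(r):=C(r^{\eta-1}+g(r))$ is integrable on $[0,T]$ and does not depend on $\eps$, $\tau$ or $\lambda$. Integrating over $(t,\tau]$ yields
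\[
e^{-\lambda(\tau-t)}\,w(t,v,x)\le1+M\int_0^Te^{-\lambda r}k(r)\,dr .
\]
This also holds for $t=\tau$. Choose $\lambda$ so large that the last integral is at most $1/2$. Taking the supremum over $(t,v,x)$ gives $M\le1+M/2$, that is, $M\le2$. The proposition follows with $K=2e^{\lambda T}$.\hfill\qedsymbol

\end{document}
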